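\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Elementary proofs of the Bochner type theorems\\ of Chen and Han}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Han showed that, under suitable topological and geometric hypotheses, a compact manifold with almost nonpositive Ricci curvature has finite isometry group. We prove their three theorems without Dirac operators or Moser iteration. In the K\"ahler case our proof also removes the lower Ricci bound and gives a constant independent of the dimension.
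\end{abstract}

\section{Introduction}

Bochner \cite{Boc} proved that a compact manifold of negative Ricci curvature has only finitely many isometries. Chen and Han \cite{CH} found three situations in which a small positive upper bound on the Ricci curvature suffices. This paper gives short proofs of all three. The first comes out in a stronger form.

\begin{thm}\label{A}
Let $(M,g)$ be a compact K\"ahler manifold whose holomorphic Euler number $\sum_k(-1)^k\dim H^{k,0}(M)$ is not zero. If
$$\Ric(g)\le \tfrac13,\qquad \diam(g)\le 1,$$
then $g$ has finite isometry group.
\end{thm}

For Riemannian metrics the statement is as follows.

\begin{thm}\label{B}
For every $n$, every $p>n/2$ and all $\lambda_1,\lambda_2>0$ there is $\epsilon=\epsilon(p,n,\lambda_1,\lambda_2)>0$ with the following property. Let $(M,g)$ be a compact Riemannian $n$-manifold with
\begin{equation}\label{hyp}
-\lambda_1\le \Ric(g)\le\epsilon,\qquad \diam(g)\le1,\qquad \frac1{V(g)}\int_M|R|^p\,dV\le\lambda_2 .
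\end{equation}
Suppose that $M$ has nonzero Euler number, or that $M$ is oriented and has a nonzero Pontryagin number, for instance because its signature is nonzero. Then $g$ has finite isometry group.
\end{thm}

The theorem on elliptic genera is a special case.

\begin{thm}\label{C}
Let $(M,g)$ be a compact oriented Riemannian $4n$-manifold with a nonzero elliptic genus, and let $p>2n$. If \eqref{hyp} holds with $\epsilon=\epsilon(p,4n,\lambda_1,\lambda_2)$, then $g$ has finite isometry group.
\end{thm}

Here $R$ is the curvature tensor and $V(g)$ is the volume. Manifolds are connected, of positive dimension and without boundary. Tensors carry the Hilbert--Schmidt norm, and $\Delta=\divg\nabla$.

\begin{Remark}
These statements contain Theorems 1.1--1.3 of \cite{CH}. There, the first theorem assumes $-\lambda_1\le\Ric(g)\le\epsilon(n,\lambda_1)$, the second concerns the Euler number and the signature, and the third assumes that $M$ is spin.
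\end{Remark}

The proofs in \cite{CH} combine the rigidity of Dirac operators under circle actions, a Witten deformation and Moser iteration. For elliptic genera they need the Witten rigidity theorem. A more direct plan is to show that nonzero Killing fields have no zeros, and then to apply the Poincar\'e--Hopf theorem or Bott's vanishing theorem \cite{Bot}. This was done by Huang, Tan and Wang \cite{HTW}, whose paper is the closest to our proof of Theorem \ref{B}; see also Huang and Wang \cite{HW}. Their method goes back to the Harnack inequalities of Le Couturier and Robert \cite{LR} and of Aubry, Colbois, Ghanaat and Ruh \cite{ACGR}. The argument of \cite{HTW}, which also treats conformal Killing fields $X$, uses a Bochner formula for $|\nabla X|^2$, a uniform Sobolev inequality and two Moser iterations. It assumes a curvature bound with exponent greater than $n$, so it covers neither the range $n/2<p\le n$ nor the K\"ahler theorem.

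We keep this plan for Theorem \ref{B}, but replace its analysis by one integration by parts and one integration along geodesics. For Theorem \ref{A} we use a different argument, based on the maximum principle.

Our starting point is standard \cite{Kob,P}. The isometry group of a compact manifold is a compact Lie group, so if it is infinite there is a Killing field $X\not\equiv0$. Every Killing field satisfies
\begin{equation}\label{kil}
\nabla^2_{U,V}X=R(U,X)V .
\end{equation}
Taking the trace gives
\begin{equation}\label{boc}
\tr\nabla^2X=-\Ric(X),\qquad \tfrac12\Delta|X|^2=|\nabla X|^2-\Ric(X,X).
\end{equation}
Each case then takes two steps.

\smallskip
\emph{The K\"ahler case} (Section 2). Step 1: linear algebra on holomorphic forms shows that $JX=\nabla f$ for some function $f$. Step 2: the maximum principle shows that $|\nabla f|$ is too small for $f$ to pass from its minimum to its maximum within distance $1$.

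\smallskip
\emph{The Riemannian case} (Section 3). Step 1: if $\max|X|=1$, then $\nabla X$ is small in $L^2$ by \eqref{boc} and bounded in $L^{2p}$ by \eqref{kil}. Hence it is small in $L^s$ for some $s>n$. Step 2: by Morrey's inequality, $|X|$ is almost constant and so has no zeros.

\smallskip
Section 4 draws the conclusions. No result of \cite{CH}, \cite{HTW} or the other papers on Harnack inequalities is used. We include proofs of Morrey's inequality and, in Section 5, of Bott's theorem.

\section{Killing potentials and a diameter estimate}

In this section $(M,g,J)$ is a compact K\"ahler manifold with K\"ahler form $\omega=g(J\cdot,\cdot)$. The first lemma is classical in substance; compare Frankel \cite{Fr} and Carrell and Lieberman \cite{CL}.

\begin{lem}\label{pot}
If the holomorphic Euler number of $M$ is nonzero, then for each Killing field $X$ there is a smooth real function $f$ with $JX=\nabla f$.
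\end{lem}

\begin{proof}
The flow of $X$ consists of isometries homotopic to the identity. It therefore fixes the harmonic form $\omega$, and hence $J$. Thus $(JX)^\flat=\iota_X\omega$ is closed, and $JX=Z+\bar Z$ for a holomorphic vector field $Z$ of type $(1,0)$. By Hodge theory on a compact K\"ahler manifold,
$$(JX)^\flat=df+h,\qquad h=\alpha+\bar\alpha,$$
where $h$ is harmonic and $\alpha$ is a holomorphic $1$-form. The holomorphic function $\alpha(Z)$ is a constant $c$.

The operator $T=\alpha\wedge{}+\iota_Z$ acts on the space $\bigoplus_kH^{k,0}(M)$ of holomorphic forms. It reverses the parity of the degree, and $T^2=c\cdot\mathrm{Id}$. If $c\ne0$, the even and odd parts have the same dimension, contrary to the hypothesis. So $c=0$, and $h(JX)=c+\bar c=0$. Since $h$ is $L^2$-orthogonal to $df$,
$$\int_M|h|^2\,dV=\int_Mh(JX)\,dV=0 .\qedhere$$
\end{proof}

The next estimate is the main point. The identity \eqref{id} is well known for Killing potentials, and the auxiliary function $w$ is of the kind used by Li and Yau \cite{LY}. We have not found the estimate itself in the literature.

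\begin{thm}\label{dia}
Suppose that $X\not\equiv0$ is a Killing field with $JX=\nabla f$, and that $\Ric(g)<\kappa$ for a constant $\kappa>0$. Then $\kappa\diam(g)^2\ge 2/5$.
\end{thm}

\begin{proof}
After scaling $X$ and adding a constant to $f$, we have $\min f=-1$ and $\max f=1$. As $J$ is parallel and commutes with $\Ric$, \eqref{boc} gives $\tr\nabla^2(\nabla f)=-\Ric(\nabla f)$. On the other hand, every function satisfies $\tr\nabla^2(\nabla f)=\nabla\Delta f+\Ric(\nabla f)$. Therefore
\begin{equation}\label{id}
\nabla\Delta f=-2\Ric(\nabla f).
\end{equation}

Put $u=\Delta f+2\kappa f$. Then \eqref{id} says that
$$\nabla f=B\,\nabla u,\qquad B=\tfrac12(\kappa\,\mathrm{Id}-\Ric)^{-1},$$
and $B$ is smooth, symmetric and positive definite. At a maximum point of $u$ we have $\nabla u=0$, so
$$\Delta f=\divg(B\,\nabla u)=\tr(B\circ\Hess u)\le0$$
there. Hence $\max u\le2\kappa$. In the same way $\min u\ge-2\kappa$. It follows that $|\Delta f|\le4\kappa$ on $M$.

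Now put $w=|\nabla f|^2+2\kappa f^2$. By \eqref{boc} and $|\nabla f|=|X|$,
$$\tfrac12\Delta w\ \ge\ -\kappa|\nabla f|^2+2\kappa|\nabla f|^2+2\kappa f\Delta f\ \ge\ \kappa\,(|\nabla f|^2-8\kappa).$$
At a maximum point of $w$ this gives $|\nabla f|^2\le8\kappa$, so $\max w\le10\kappa$. Thus $|\nabla f|\le\sqrt{10\kappa}$ everywhere, and
$$2=\max f-\min f\le\sqrt{10\kappa}\,\diam(g).\qedhere$$
\end{proof}

\section{An oscillation inequality}

In this section $(M,g)$ is a compact Riemannian manifold of dimension $n\ge2$ with $\Ric(g)\ge-\lambda_1$ and $\diam(g)\le1$. The norms $\|\cdot\|_s$ refer to the probability measure $d\mu=dV/V(g)$.

We first prove Morrey's inequality. The argument is the usual Euclidean one, with volume comparison used as in the segment inequality of Cheeger and Colding \cite{CC}.

\begin{lem}\label{mor}
For $s>n$ and any smooth vector field $X$,
$$\max|X|-\min|X|\le C\,\|\nabla X\|_s,$$
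where $C=\frac{2s}{s-n}K^{1/s}$ and $K=e^{\sqrt{(n-1)\lambda_1}}$.
\end{lem}

\begin{proof}
Fix $x\in M$. In polar coordinates at $x$ write $dV=A(r,\xi)\,dr\,d\xi$ for $0<r<c(\xi)$, where $c(\xi)\le1$ is the distance to the cut point in the direction $\xi$. Let $a=\sqrt{\lambda_1/(n-1)}$. Bishop's comparison theorem \cite[\S III.4]{Cha} states that $A(r,\xi)/\sinh^{n-1}(ar)$ is nonincreasing in $r$ on this interval. For $0<t\le1$ we have $\sinh(ar)\le are^a$ and $\sinh(atr)\ge atr$, so
$$A(r,\xi)\le Kt^{1-n}A(tr,\xi).$$

For $y$ outside the cut locus of $x$, which has measure zero, let $\gamma_y:[0,1]\to M$ be the minimal geodesic from $x$ to $y$. The last inequality and the substitution $r\mapsto tr$ give, for continuous $F\ge0$,
\begin{equation}\label{jac}
\int_MF(\gamma_y(t))\,d\mu(y)\le Kt^{-n}\int_MF\,d\mu .
\end{equation}
Since $\gamma_y$ has speed at most $1$,
$$\big||X|(x)-|X|(y)\big|\le\int_0^1|\nabla X|(\gamma_y(t))\,dt.$$
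Average over $y$, and apply H\"older's inequality and \eqref{jac} with $F=|\nabla X|^s$:
$$\big||X|(x)-\|X\|_1\big|\le\int_0^1(Kt^{-n})^{1/s}\,dt\ \|\nabla X\|_s=\frac C2\,\|\nabla X\|_s .$$
As $x$ is arbitrary, the lemma follows.
\end{proof}

The integration by parts in the next proof is the one behind the Gagliardo--Nirenberg inequality.

\begin{thm}\label{nz}
Let $p>n/2$. There is $\epsilon=\epsilon(p,n,\lambda_1,\lambda_2)>0$ such that, under \eqref{hyp}, every Killing field $X$ satisfies $\min|X|\ge\frac12\max|X|$.
\end{thm}

\begin{proof}
We may assume that $\max|X|=1$. Integrating \eqref{boc} gives
\begin{equation}\label{L2}
\|\nabla X\|_2^2\le\epsilon .
\end{equation}

By \eqref{kil}, $|\nabla^2X|\le|R|$. Since $p>1$, the tensor $S=|\nabla X|^{2p-2}\nabla X$ is of class $C^1$, and $|\nabla S|\le(2p-1)|\nabla X|^{2p-2}|R|$. Integration by parts and H\"older's inequality yield
\begin{align*}
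\|\nabla X\|_{2p}^{2p}=\int_M\langle\nabla X,S\rangle\,d\mu&=-\int_M\langle X,\tr\nabla S\rangle\,d\mu\\
&\le\sqrt n\,(2p-1)\,\|R\|_p\,\|\nabla X\|_{2p}^{2p-2}.
\end{align*}
Therefore
\begin{equation}\label{L2p}
\|\nabla X\|_{2p}^2\le\Lambda:=\sqrt n\,(2p-1)\,\lambda_2^{1/p}.
\end{equation}

Take $s=p+n/2$, so that $2\le n<s<2p$, and define $\theta\in(0,1)$ by $\frac1s=\frac\theta2+\frac{1-\theta}{2p}$. By Lemma \ref{mor}, H\"older's inequality, \eqref{L2} and \eqref{L2p},
$$1-\min|X|\le C\,\|\nabla X\|_2^{\theta}\,\|\nabla X\|_{2p}^{1-\theta}\le C\,\epsilon^{\theta/2}\Lambda^{(1-\theta)/2}.$$
The right side equals $\frac12$ for $\epsilon=(2C)^{-2/\theta}\Lambda^{-(1-\theta)/\theta}$.
\end{proof}

\section{Proof of Theorems \ref{A}--\ref{C}}

In each case suppose that the isometry group is infinite, and choose a Killing field $X\not\equiv0$.

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{pot}, $JX$ is a gradient. Theorem \ref{dia} with $\kappa=3/8>1/3$ gives $\diam(g)^2\ge16/15$, a contradiction.
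\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
The topological hypotheses force $\dim M\ge2$. With $\epsilon$ as in Theorem \ref{nz}, the field $X$ has no zeros. The Euler number of $M$ then vanishes by the Poincar\'e--Hopf theorem. If $M$ is oriented, its Pontryagin numbers vanish by Lemma \ref{bott} below. The signature and the coefficients of the elliptic genera are linear combinations of Pontryagin numbers (Section 5), so they vanish too. This contradicts the hypothesis.
\end{proof}

\section{Appendix: Characteristic numbers}

The following lemma is due to Bott \cite{Bot}. We recall the standard proof by a change of connection; compare Baum and Cheeger \cite{BC}.

\begin{lem}\label{bott}
If a compact oriented Riemannian manifold has a Killing field $X$ without zeros, then all its Pontryagin numbers are zero.
\end{lem}

\begin{proof}
Define a connection on $TM$ by
$$D_UV=\nabla_UV-\frac{\langle U,X\rangle}{|X|^2}\,\nabla_VX .$$
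It is invariant under the flow of $X$, and $D_XV=[X,V]$. Its curvature therefore satisfies
$$R^D(X,U)V=[X,D_UV]-D_U[X,V]-D_{[X,U]}V=(L_XD)_UV=0 .$$
By Chern--Weil theory, each Pontryagin number is the integral of a top degree form $\Omega$ that is a polynomial in $R^D$. From $\iota_XR^D=0$ we get $\iota_X\Omega=0$. Since $\Omega$ has top degree and $X$ has no zeros, $\Omega=0$.
\end{proof}

The signature is a rational linear combination of Pontryagin numbers by Hirzebruch's signature theorem. For the elliptic genera the corresponding fact follows from their definition \cite{HBJ}. With $E=T_\C M-\C^{\dim M}$, they are the formal series
\begin{align*}
Ell_1(M)&=\Big\langle\widehat L(TM)\,\ch\bigotimes_{j\ge1}\big(S_{q^j}E\otimes\Lambda_{q^j}E\big),[M]\Big\rangle,\\
Ell_2(M)&=\Big\langle\widehat A(TM)\,\ch\bigotimes_{j\ge1}\big(S_{q^j}E\otimes\Lambda_{-q^{j-1/2}}E\big),[M]\Big\rangle,
\end{align*}
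where $S_t$ and $\Lambda_t$ are the total symmetric and exterior powers. The classes $\widehat L(TM)$ and $\widehat A(TM)$ are polynomials in the Pontryagin classes, as are the Chern characters of the symmetric and exterior powers of $T_\C M$. So every coefficient of either series is a linear combination of Pontryagin numbers.

\end{document}
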